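\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\title{Superlinear Lower Bounds for Counting and Information Dissemination in Directed Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove superlinear lower bounds for \emph{arbitrary} algorithms in the dynamic network model of Kuhn, Lynch and Oshman when links are directed. The known superlinear bounds restrict what a message may contain, and Haeupler and Karger showed that network coding circumvents them.

Suppose that the network is strongly connected in every round, that nodes have unique identifiers, and that messages have $O(\log n)$ bits. We show that counting the nodes deterministically takes $\Omega((n/\log n)^{3/2})$ rounds, even if a constant-factor estimate is enough. Randomized algorithms find such an estimate in $O(n\log n)$ rounds, but we show that they need $\Omega(n^{5/4}/\log n)$ rounds for the exact count, even against an oblivious adversary.

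With $b$-bit messages, disseminating $k$ tokens of $d$ bits deterministically takes $\Omega(n\sqrt{kd}/(b\log n))$ rounds. If the adversary only has to keep a path from one sender to one receiver, the bound rises to $\Omega(nkd/(b^2\log^2 n))$. This is within a factor $O(\log^2 n)$ of the running time of random linear network coding. For short messages it shows that no deterministic algorithm beats flooding by more than a polylogarithmic factor. The deterministic bounds extend to networks that change only every $T$ rounds. The case of undirected links remains open.
\end{abstract}

\section{Introduction}

In this paper we show that a changing topology and short messages together force superlinear running times, whatever the nodes compute and however they encode it.

We work in the \emph{dynamic network} model of Kuhn, Lynch and Oshman~\cite{KLO}. An adversary supplies a new connected graph in every round, and each node broadcasts a short message without knowing who will receive it. The two basic problems are \emph{counting} the nodes and \emph{$k$-token dissemination}, in which $k$ pieces of data must reach everybody. With unbounded messages both take $O(n)$ rounds. With $O(\log n)$-bit messages and $k=n$, flooding one item at a time solves both in $O(n^2)$ rounds.

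For algorithms that only store and forward tokens, flooding is nearly optimal against a strongly adaptive adversary~\cite{KLO,DPRSV}. Haeupler and Karger~\cite{HK} showed that such bounds do not carry over to algorithms that code. Their running time improves quadratically with the message size. They asked whether this is the best possible, and pointed out that no nontrivial lower bound was known for general algorithms. To our knowledge, no superlinear one has been published since, for either problem, with directed or with undirected links.

Two obstacles stand in the way of such a bound. First, cut arguments do not work. A connected network carries one message per round across every cut, and network coding attains this rate once its headers are ignored~\cite{H}. Second, one cannot argue about the tokens that a message contains, because a message may be any function of everything its sender has heard.

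We overcome both obstacles for directed networks. The adversary passes a stream of messages through a large pool of \emph{relays}. In each round it decides which relays listen to the stream and which are heard downstream, and some relay must do both. A relay is heard only rarely, and it does not know when. It therefore says very few bits compared with the number of ways in which the adversary can schedule its listening. We use this freedom to \emph{force} every relay to say exactly what it would have said if it had heard only one small sample of the stream. The network stays connected, yet the nodes downstream learn nothing beyond the sample. The proof needs only the chain rule for mutual information and a fixed point.

This forcing lemma gives a nearly tight bound for communication between two nodes. Combined with two kinds of delay lines, it also turns communication lower bounds into round lower bounds for strongly connected networks. In this way we obtain our bounds for counting.

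\section{Our Results}

We now state the results precisely; Section~\ref{sec:model} defines the model. Messages have $b\ge\log n$ bits, there are $k\le n$ tokens of $d\le b$ bits each, and a network is \emph{$T$-stable} if it changes only every $T$ rounds. The case $T=1$ places no restriction on the adversary. Logarithms are binary and $n$ is sufficiently large.

\subsection{Known Upper Bounds}\label{sec:known}

Flooding disseminates tokens deterministically in $O(n+nkd/b)$ rounds~\cite{KLO}. For coding, the basic result is the following.

\begin{theorem}[\cite{H,HK}]\label{thm:known}
Random linear network coding delivers $k$ indexed tokens of $d$ bits to all nodes of an always connected network in $O(n+k)$ rounds with high probability, using messages of $k+d$ bits.
\end{theorem}

For $b\le n$, a single sender can apply this to $b/2$ blocks of $b/2$ bits at a time, which takes $O(n+nkd/b^2)$ rounds in total. Both flooding and the proof of Theorem~\ref{thm:known} need only one arc per round from the informed nodes to the others. These bounds therefore also hold in the directed networks that we consider. For undirected networks, Haeupler and Karger extend the $b^2$ speedup to arbitrary token placements, up to a logarithmic factor. They also obtain a further speedup of about $T^2$ from $T$-stability for most parameter values.

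\subsection{Counting}

Our main result applies even if the size of the network is roughly known in advance and only an estimate is required.

\begin{theorem}\label{thm:count}
Let $1\le\alpha\le\sqrt n/4$ and $s=\lfloor 4\alpha\rfloor-2$. Consider a deterministic algorithm for $T$-stable strongly connected dynamic networks whose size $N$ is promised to lie in $[n,sn]$. Suppose that every node outputs a number in $[N,\alpha N]$. Then, on some network with $n$ nodes, the algorithm takes
\[
\Omega\Big(\frac{n^{3/2}}{\alpha^{3/2}\,b\,T\sqrt{\log n}}\Big)
\]
rounds.
\end{theorem}

For exact counting we have $\alpha=1$, and the promise is $n\le N\le 2n$. Randomness does not make exact counting linear either.

\begin{theorem}\label{thm:rand}
Suppose that a randomized algorithm has the following guarantee. On every fixed strongly connected dynamic network whose size lies in $[n,2n]$, each node outputs the size within $R$ rounds with probability at least $4/5$. Then $R=\Omega(n^{5/4}/b)$. This holds even if the nodes share their random bits.
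\end{theorem}

\subsection{Token Dissemination}

\begin{theorem}\label{thm:gossip}
Fix any initial placement in which each token starts at one node. Every deterministic algorithm for $k$-token dissemination in $T$-stable strongly connected dynamic networks takes
\[
\Omega\Big(\frac{n\sqrt{kd}}{b\,T\log n}\Big)
\]
rounds in the worst case.
\end{theorem}

In the \emph{end-to-end} problem, one sender holds all tokens and one receiver must learn them. The only guarantee is that in every round there is a directed path from the sender to the receiver. This guarantee suffices for the receiver to obtain the tokens within the flooding and coding bounds above. Here we reach the coding bound up to a logarithmic factor squared.

\begin{theorem}\label{thm:e2e}
Every deterministic algorithm for the end-to-end problem in $T$-stable dynamic networks takes
\[
\Omega\Big(\frac{nkd}{b^2\,T^2\log^2 n}\Big)
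\]
rounds in the worst case.
\end{theorem}

By fixing the coins, Theorems~\ref{thm:gossip} and~\ref{thm:e2e} also apply to Las Vegas algorithms against the omniscient adversary of~\cite{HK}, who knows all coins in advance. Some special cases show what the four bounds mean.

\begin{itemize}
\item For $b=\Theta(\log n)$ and $T=1$, exact counting needs $\Omega((n/\log n)^{3/2})$ rounds deterministically and $\Omega(n^{5/4}/\log n)$ rounds with randomness. Flooding takes $O(n^2)$ rounds.
\item Suppose that the size lies in $[n,2n]$ and an estimate within a factor $1.1$ is wanted. Flooding $O(\log n)$ minima of random values achieves this in $O(n\log n)$ rounds with high probability~\cite{KLO,MS}. By Theorem~\ref{thm:count}, randomness thus gives a polynomial speedup for a natural problem in this model.
\item For $k=n$, $T=1$ and $b=d=\Theta(\log n)$, the deterministic complexity of the end-to-end problem lies between $\Omega(n^2/\log^3 n)$ and $O(n^2)$. In this setting, the near-quadratic barrier for token forwarding is a barrier for every deterministic algorithm.
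\item Deterministic counting in $O(n)$ rounds requires $bT=\Omega(\sqrt{n/\log n})$.
\end{itemize}

\section{Related Work}

Kuhn et al.~\cite{KLO} proved an $\Omega(nk)$ bound for knowledge-based token forwarding and an $\Omega(n\log k)$ bound for all deterministic token forwarding. Dutta et al.~\cite{DPRSV} improved the latter to $\Omega(nk/\log n)$. Haeupler and Kuhn~\cite{HKuhn} extended their argument in several directions. One extension is an $\Omega(k(n/\log n)^{1/3})$ bound for algorithms in which the source applies an erasure code and all other nodes forward. Augustine et al.~\cite{AALPR} gave polynomial bounds for particular families of forwarding algorithms under oblivious adversaries. Their adversary hides a token among other tokens, called blockers, and our random samples play a similar role. All of these bounds hold in undirected networks, but none allows intermediate nodes to compute freely.

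For unrestricted algorithms, the known bounds are at most linear. Kuhn and Oshman~\cite{KO} showed that counting takes $\Omega(n/b)$ rounds in static directed networks of diameter two. We borrow from them the idea of encoding two sets as the in-neighborhoods of two nodes, so that counting reveals the size of the union. Yu, Zhao and Jahja~\cite{YZJ} use communication complexity to bound the cost of an unknown diameter in dynamic networks. Using long paths to delay information is standard in such reductions~\cite{DS}. Di Luna and Viglietta~\cite{DV} recently showed that with unbounded messages, counting in strongly connected dynamic networks takes linear time even if the nodes are anonymous, given a leader and knowledge of out-degrees. Our bounds are thus due to the bandwidth.

Two steps of the forcing lemma have precedents in combinatorics. Resampling a random set from its conditional distribution appears in proofs of the spread lemma~\cite{ALWZ,MNSZ}. Grouping objects by a small fingerprint goes back to Kleitman and Winston~\cite{KW}. Apart from standard facts about entropy and Brouwer's theorem, our proofs rely on two published results, both stated in Section~\ref{sec:rand}: a coupling inequality of Marton~\cite{Marton} and the information bound for set disjointness of Bar-Yossef et al.~\cite{BJKS}.

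\section{Problem Description}\label{sec:model}

\subsection{The Directed Dynamic Network Model}

The nodes have unique identifiers from $\{1,\dots,2n^2\}$ and work in synchronous rounds. In round $t$, every node chooses a message of $b$ bits, which is delivered along its outgoing arcs in a directed graph $G(t)$. A node learns the messages and the identifiers of its in-neighbors. It learns nothing about its out-neighbors. Memory and local computation are unlimited. A node that has halted is treated as sending a fixed message. The \emph{view} of a node is its initial state together with everything it has received.

The network is \emph{strongly connected} if every $G(t)$ is. We group the rounds into \emph{slots} of $T$ consecutive rounds, and call the network \emph{$T$-stable} if the graph is constant within each slot. The $T$ messages that a node sends in one slot form a \emph{packet} of $\beta=bT$ bits.

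\subsection{Counting and Dissemination}

In the counting problem, the initial state of a node depends only on its identifier and on $n$. In the dissemination problems, the tokens are arbitrary $d$-bit strings with known indices $1,\dots,k$. If $d\ge2\lceil\log k\rceil$, an index can be written into its token, so the bounds also hold for unindexed tokens.

\medskip\noindent\textbf{Remarks.}
\begin{itemize}
\item Allowing silence or shorter messages amounts to increasing $b$ by one.
\item All our problems need $\Omega(n)$ rounds. For dissemination, take a static directed cycle. For counting, compare a cycle of length $n$ with a longer one. We may therefore assume in each proof that the claimed bound exceeds $n$ by a large constant factor.
\end{itemize}

\section{Forcing the Output of Relays}\label{sec:forcing}

\subsection{Relays}

A \emph{stream} is a sequence $y=(y_1,\dots,y_m)$ of $\beta$-bit packets, one per slot. For $H\subseteq[m]$, let $y|_H$ be the sequence obtained by replacing the packets outside $H$ with a blank symbol. A \emph{relay} is a sequence of functions $f_1,\dots,f_m$ with $\beta$-bit values, where $f_t(y|_H)$ depends only on the entries before position $t$. It is the packet that the relay sends in slot $t$ if it \emph{listens} in the slots $H$. The relay \emph{speaks} in slot $t$ if this packet is delivered downstream. A slot is \emph{covered} if some relay both listens and speaks in it.

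\begin{lemma}[Forcing lemma]\label{lem:force}
Let $2\le m\le4^\beta$ and $\ell=\lceil16\ln(4m)\rceil$. Consider $g\ge2\ell$ relays $(f_{v,t})_t$, and a finite nonempty set $\X$ with a stream $y(x)$ for each $x\in\X$. There are a subset $\X'\subseteq\X$ with
\[
\log\frac{|\X|}{|\X'|}=O\Big(1+\frac{m\beta^2\log^2m}{g}\Big),
\]
speaking sets $A_v\subseteq[m]$, and packets $z_{v,t}$ for $t\in A_v$, with the following property. For every $x\in\X'$ there are listening sets $H_v\subseteq[m]$ such that
\begin{enumerate}
\item[(a)] $f_{v,t}(y(x)|_{H_v})=z_{v,t}$ for all $v$ and all $t\in A_v$, and
\item[(b)] every slot lies in $A_v\cap H_v$ for some $v$.
\end{enumerate}
\end{lemma}

The speaking sets and the spoken packets are the same for all $x\in\X'$. Only the listening sets depend on $x$.

\subsection{One Relay}

Fix a stream $y$, a relay $f$, a number $0<q\le1/2$ and \emph{weights} $p\in[q,1/2]^m$. We identify subsets of $[m]$ with their indicator vectors and run the following experiment.

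\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Experiment \texttt{resample}
\begin{enumerate}
\item Put each slot $t$ into the \emph{sample} $W$ with probability $p_t$, and into the speaking set $A$ with probability $q$, all independently.
\item Form $J$ from $A$ by adding each $t\in W\setminus A$ independently with probability $\frac{q(1-2p_t)}{p_t(1-q)}$.
\item Let $Z=(f_t(y|_W))_{t\in J}$.
\item Draw $H$ afresh from the conditional distribution of $W$ given $(J,Z)$.
\end{enumerate}
\end{minipage}}
\end{center}

The probability in step 2 is at most $1$ because $p_t\ge q$. It is chosen so that
\begin{equation}\label{eq:balance}
\Pr[J_t=1,W_t=0]=\Pr[J_t=1,W_t=1]=q(1-p_t).
\end{equation}
Thus $W_t$ is a fair bit given $J_t=1$, and $q\le\Pr[J_t=1]\le2q$. If $Z$ says little about this bit, then $H$ contains $t$ with constant probability, even when $W$ does not. We measure this by the \emph{cost} of slot $t$,
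\[
c_t(p)=I(W_t;Z\mid W_{<t},J),\quad\text{computed conditionally on the event }J_t=1.
\]
The cost is a continuous function of $p$, since all variables are finite and the conditioning event has probability at least $q$.

\begin{lemma}\label{lem:one}
The experiment has the following properties.
\begin{enumerate}
\item[(i)] $f_t(y|_H)=f_t(y|_W)$ for all $t\in A$.
\item[(ii)] $\sum_tp_tc_t\le qm\beta$.
\item[(iii)] $\Pr[t\in A\cap H]\ge q(1/4-c_t/2)$. If $p_t=1/2$, then $\Pr[t\in A\cap H]=q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $H$ produces the same $Z$ as $W$, and $A\subseteq J$.

(ii) Fix $t$, and let $\omega$ consist of $W_{<t}$ and all $J_u$ with $u\ne t$. It is independent of $(W_t,J_t)$. Given $\omega$ and $J_t$, the entries of $Z$ in slots up to $t$ are determined, since a relay depends only on the past. The later entries of $Z$ are obtained from $W_t$ through a channel that depends on $\omega$ but \emph{not on $J_t$}.

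Let $I_\omega(\pi)$ be the mutual information across this channel when its input equals $1$ with probability $\pi$. Then $c_t=\E_\omega I_\omega(1/2)$. The function $I_\omega$ is concave and vanishes at $0$, so $I_\omega(\pi)\ge2\pi I_\omega(1/2)$ for $\pi\le1/2$. By \eqref{eq:balance} and $p_t\le1/2$, the probability of $W_t=1$ given either value of $J_t$ is at most $1/2$, and its average is $p_t$. Hence, without conditioning on $J_t=1$,
\[
I(W_t;Z\mid W_{<t},J)\ge2p_tc_t.
\]
Summing over $t$ with the chain rule gives $2\sum_tp_tc_t\le I(W;Z\mid J)\le\beta\,\E|J|\le2qm\beta$.

(iii) Condition on $J_t=1$, and let $\pi=\Pr[W_t=1\mid J,Z]$. Given $J$, the bit $W_t$ is fair and independent of $W_{<t}$. By Pinsker's inequality,
\[
2\,\E(\pi-1/2)^2\le I(W_t;Z\mid J)\le I(W_t;Z,W_{<t}\mid J)=c_t.
\]
The event $W_t=0,H_t=1$ thus has conditional probability $\E[\pi(1-\pi)]\ge1/4-c_t/2$. A slot in $J\setminus W$ belongs to $A$, and $\Pr[J_t=1]\ge q$. This proves the first claim. If $p_t=1/2$, then $A_t=J_t$. Since $(J,H)$ and $(J,W)$ have the same distribution, the second claim follows from \eqref{eq:balance}.
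\end{proof}

\subsection{Covering Every Slot}

Lemma~\ref{lem:one} makes the cost small on average, but connectivity requires every slot to be covered. A slot can be expensive, for example because its packet tells every listener to repeat it forever. We therefore raise the weights of expensive slots until none is left.

\begin{proof}[Proof of Lemma~\ref{lem:force}]
Form $\ell$ groups of $h=\lfloor g/\ell\rfloor\ge2$ relays and put $q=1/h$. Leftover relays neither listen nor speak.

\emph{Choosing the weights.} Fix $x\in\X$ and a group. Let $\bar c_t(p)$ be the cost of slot $t$ for the stream $y(x)$, averaged over the relays of the group. Define
\[
\Psi(p)_t=\min\{1/2,\;q+4p_t\bar c_t(p)\}.
\]
By Lemma~\ref{lem:one}(ii), $\Psi$ maps the nonempty compact convex set
\[
\Big\{p\in[q,1/2]^m:\ \sum_tp_t\le qm(1+4\beta)\Big\}
\]
continuously into itself. Let $p$ be a fixed point. For every $t$, either $p_t=1/2$, or $p_t=q+4p_t\bar c_t$ and hence $\bar c_t<1/4$.

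\emph{One group.} Run \texttt{resample} with these weights for all relays of the group. They use one \emph{common} sample $W$, and their other choices are independent given $W$. For a slot $t$ let
\[
\mu(W)=\sum_v\Pr[t\in A_v\cap H_v\mid W].
\]
Each $A_v$ is independent of $W$, so $\mu\le hq=1$. By Lemma~\ref{lem:one}(iii), $\E\mu\ge1/8$ in both cases above. The group therefore covers $t$ with probability at least $\E[1-e^{-\mu}]\ge\E\mu/2\ge1/16$.

\emph{All groups.} Do this independently for the $\ell$ groups, with samples $W^1,\dots,W^\ell$. Some slot remains uncovered with probability at most $me^{-\ell/16}\le1/4$. By Markov's inequality, the total size of the samples exceeds $M=4\ell qm(1+4\beta)$ with probability at most $1/4$. Call an outcome \emph{good} if neither happens. For every $x$, the outcome is good with probability at least $1/2$.

\emph{The fingerprint.} The distribution of the speaking sets $(A_v)_v$ does not depend on $x$. By averaging, one fixed choice of them extends to a good outcome for at least half of the $x\in\X$. Select such an outcome for each of these $x$. Its \emph{fingerprint} is the set of triples $(j,t,y_t(x))$ with $t\in W^j$. There are at most $(1+\ell m2^\beta)^M$ fingerprints, and the logarithm of this number is $O(M\beta)=O(m\beta^2\log^2m/g)$.

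Let $\X'$ be the largest class with a common fingerprint. For a relay $v$ of group $j$, put $z_{v,t}=f_{v,t}(y(x)|_{W^j})$. This packet is determined by the fingerprint, so it is the same for all $x\in\X'$. Property (a) follows from Lemma~\ref{lem:one}(i), and (b) holds because the outcomes are good.
\end{proof}

\section{End-to-End Dissemination}

We build relays and delays out of directed paths.

\begin{lemma}\label{lem:delay}
Consider a directed path of $j$ nodes in which only the first node has other in-neighbors. In any $j$ consecutive rounds, the messages of the last node are determined by the states of the path at the start of these rounds.
\end{lemma}

\begin{proof}
By induction on $i$, what the first node receives in round $t$ can affect the messages of the $i$th node only from round $t+i$ on.
\end{proof}

In particular, a path of $T$ nodes is a relay in the sense of Section~\ref{sec:forcing}, provided that its initial state and its other inputs are fixed. It listens when its first node receives the stream. It speaks when its last node is heard.

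\begin{proof}[Proof of Theorem~\ref{thm:e2e}]
Arrange the nodes other than the sender and the receiver into $g=\lfloor(n-2)/T\rfloor$ paths of $T$ nodes, leaving any others isolated. Let
\[
m=\Big\lfloor\frac{c\,nkd}{b^2T^3\log^2n}\Big\rfloor
\]
for a small constant $c>0$. We may assume that $kd$ exceeds $(bT\log n)^2$ by a large constant factor. As $kd\le nb$, this gives $T\le\sqrt n$, and the conditions $2\le m\le n^2\le4^\beta$ and $g\ge2\ell$ of Lemma~\ref{lem:force} hold.

The sender will have no in-neighbors. Its packets in the first $m$ slots thus form a stream $y(x)$ that depends only on the tokens $x\in\X=\{0,1\}^{kd}$. Lemma~\ref{lem:force} gives a set $\X'$ with
\[
\log|\X'|\ge kd-O(1+c\,kd)>0.
\]
For $x\in\X'$, in slot $t$ add an arc from the sender to relay $v$ if $t\in H_v$, and an arc from relay $v$ to the receiver if $t\in A_v$. By (b), there is always a path from the sender to the receiver. By (a), the receiver has the same view for all $x\in\X'$. It therefore cannot output the tokens within $mT$ rounds.
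\end{proof}

\section{Strongly Connected Networks}\label{sec:strong}

Strong connectivity creates feedback in two directions. The listening sets influence the stream, and the spoken packets get back to the relays, which may then work out what the sample is. We delay both effects by $D=\Theta(n)$ rounds and replace the relays before either one arrives.

\subsection{The Network}\label{sec:network}

The construction has $s$ \emph{sides} and runs for $\lambda$ \emph{epochs} of $D$ rounds each, where $D\le n$ is a multiple of $T$. Its \emph{core} has $(2s+1)D$ nodes:
\begin{itemize}
\item a \emph{downstream line} $w_1\to\dots\to w_D$;
\item for each side $i$, an \emph{upstream line} $u^i_1\to\dots\to u^i_D$;
\item for each side, $D/T$ relays, each a path of $T$ nodes. From these we form $\lambda$ disjoint \emph{pools} of $g=\lfloor D/(\lambda T)\rfloor$ relays, one pool for each epoch.
\end{itemize}

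There are also \emph{floating} nodes, whose initial states are determined by their identifiers. A \emph{configuration} $x$ of side $i$ specifies the inputs on its upstream line and a set $\Phi_i(x)$ of floating nodes. All other core nodes have fixed inputs. The network $\mathcal N(x_1,\dots,x_s)$ consists of the core and the union of the sets $\Phi_i(x_i)$, which may overlap.

Besides the arcs within the paths, the following arcs are always present:
\begin{itemize}
\item from $w_D$ to every $u^i_1$, to the first node of every relay, and to every floating node;
\item from every node in $\Phi_i(x_i)$, and from the last node of every relay of side $i$, to $u^i_1$.
\end{itemize}
A relay of side $i$ listens through an arc from $u^i_D$ and speaks through an arc to $w_1$. Only the relays in the pool of the current epoch listen or speak.

Suppose that every slot is covered on every side. Then every node is reachable from $w_D$. Every node outside the downstream line also reaches some $u^i_1$, and from there it reaches $w_D$ through a covering relay. So the network is strongly connected in every round.

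Call the sequence of messages sent by $w_D$ the \emph{broadcast}. We use three facts about the construction.
\begin{enumerate}
\item[(F1)] The behavior of the upstream line and the relays of side $i$ is determined by $x_i$, the listening sets of side $i$, and the broadcast. Indeed, a floating node hears only $w_D$ and does not know which sides hear it.
\item[(F2)] The broadcast during an epoch is determined by what was spoken to $w_1$ in earlier epochs. The packets of $u^i_D$ during an epoch are determined by the state of its line at the start of the epoch. Both statements follow from Lemma~\ref{lem:delay}.
\item[(F3)] Before its epoch, a pool hears only the broadcast. By (F2), the functions $f_{v,t}$ of its relays during that epoch are determined by what was spoken in earlier epochs.
\end{enumerate}

\subsection{Indistinguishable Networks}

\begin{lemma}\label{lem:sim}
There is a constant $C$ such that the following holds whenever $D\ge C\lambda T\log n$. For every deterministic algorithm and every finite nonempty set $\X$ of configurations, there is a subset $\X'$ with
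\[
\log\frac{|\X|}{|\X'|}\le Cs(\lambda bT\log n)^2
\]
and the following property. Every network $\mathcal N(x_1,\dots,x_s)$ with $x_1,\dots,x_s\in\X'$ has a $T$-stable strongly connected schedule of $\lambda D$ rounds, and $w_D$ has the same view in all of these executions.
\end{lemma}

\begin{proof}
We proceed by epochs and maintain a set of surviving configurations. For the past epochs we have fixed the speaking sets and, for each side and each surviving $x$, the listening sets. The invariant is that the spoken packets are the same for all $s$-tuples of surviving configurations.

Consider the next epoch, which has $m=D/T$ slots. By the invariant and (F3), the relays of the current pools are fixed functions. By (F1) and (F2), the packets of $u^i_D$ in this epoch form a stream $y^i(x_i)$. This stream depends neither on the other sides nor on the choices we are about to make.

Apply Lemma~\ref{lem:force} to the sides one after another, each time shrinking the set of survivors. The lemma applies for large $C$, because $m\ge g\ge C\log n-1$ and $m\le n\le 2^\beta$. Property (b) keeps the network strongly connected, and property (a) restores the invariant.

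Since $m/g\le2\lambda$, each application reduces the logarithm of the number of survivors by $O(\lambda b^2T^2\log^2n)$. There are $s\lambda$ applications. Finally, the view of $w_D$ is determined by the spoken packets and their senders.
\end{proof}

\subsection{Dissemination and Counting}

In the next two proofs, $c>0$ is a sufficiently small constant. By the remark in Section~\ref{sec:model}, we may assume $\lambda\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:gossip}]
Take $s=1$, and set
\[
D=T\Big\lfloor\frac{n}{3T}\Big\rfloor,\qquad\lambda=\Big\lfloor\frac{c\sqrt{kd}}{bT\log n}\Big\rfloor.
\]
Since $kd\le nb$, we have $\lambda T\log n\le c\sqrt n$. Hence $D\ge n/6$, and Lemma~\ref{lem:sim} applies.

Place the $D$ nodes that hold the most tokens on the upstream line, and let the $n-3D$ nodes outside the core float. A configuration assigns values to the tokens on the upstream line, and all other tokens are fixed. Then $\log|\X|\ge kd/6$, while the loss in Lemma~\ref{lem:sim} is at most $Cc^2kd<kd/6$. So two different inputs give $w_D$ the same view for $\lambda D$ rounds.
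\end{proof}

For counting, we compare a network in which all sides hear the same floating nodes with one in which they hear nearly disjoint sets.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Use $s=\lfloor4\alpha\rfloor-2$ sides, so that $2\le s\le\sqrt n$ and $s>4\alpha-3$. Set
\[
D=T\Big\lfloor\frac{n}{(4s+2)T}\Big\rfloor,\qquad\lambda=\Big\lfloor\frac{c}{bT}\sqrt{\frac{n}{s\log n}}\Big\rfloor.
\]
Then $\lambda T\log n\le c\sqrt{n/s}$. Hence $D\ge n/(12s)$, and Lemma~\ref{lem:sim} applies.

Let $\varphi=n-(2s+1)D\ge n/2$. Fix a set $\mathcal U$ of $n^2$ identifiers that are not used in the core. A configuration is a $\varphi$-element subset $x\subseteq\mathcal U$, with $\Phi_i(x)=x$ on every side. The loss in Lemma~\ref{lem:sim} is at most $Cc^2n\log n\le(\varphi/8)\log n$. So $\X'$ contains at least a fraction $n^{-\varphi/8}$ of all configurations.

Let $Y\subseteq\mathcal U$ have at most $sn\le n^{3/2}$ elements. The fraction of configurations with more than $\varphi/2$ elements in $Y$ is at most
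\[
2^\varphi(|Y|/n^2)^{\varphi/2}\le2^\varphi n^{-\varphi/4}<n^{-\varphi/8}.
\]
We can therefore pick $x_1,\dots,x_s\in\X'$ in turn, each with at least $\varphi/2$ elements outside the earlier ones.

The network $\mathcal N(x_1,\dots,x_1)$ has exactly $n$ nodes. The network $\mathcal N(x_1,\dots,x_s)$ has at most $sn$ nodes, and at least
\[
n+(s-1)\varphi/2\ge(s+3)n/4>\alpha n
\]
nodes. No output is correct for both, and $w_D$ cannot tell them apart for $\lambda D$ rounds. It thus produces no output in the first network during these rounds. Finally, $\lambda D=\Omega(n^{3/2}/(s^{3/2}bT\sqrt{\log n}))$ and $s\le4\alpha$.
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

The forcing lemma chooses listening sets with knowledge of what the relays will say later. An oblivious adversary cannot do this. It can, however, let the relays really listen to a common sample, and hide among these slots the few in which they must listen for the sake of connectivity. Some information then leaks, and we bound how much. Throughout this section $T=1$, so a slot is a round and $\beta=b$.

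\subsection{An Oblivious Schedule}

Split $m$ slots into blocks of $L$ consecutive slots, where $L$ divides $m$ and $L\le g$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Schedule \texttt{hide}, independently for each block $i$
\begin{enumerate}
\item Choose two independent uniform slots $r_i,r'_i$ of the block.
\item Assign the slots of the block to distinct relays, uniformly at random.
\item A relay that is assigned a slot listens and speaks in exactly that slot of the block.
\item Every other relay listens in exactly one slot, $r_i$ or $r'_i$, chosen by a fair coin.
\end{enumerate}
\end{minipage}}
\end{center}

Every slot is covered. Let $S$ denote the choices made in steps 1 and 2, and let $Z$ denote the spoken packets. The coins of step 4 stay hidden.

We use Marton's inequality~\cite{Marton} in the following form. If a distribution on $\{0,1\}^j$ has relative entropy $\delta$ with respect to the uniform distribution, then the two can be coupled so that their expected Hamming distance is at most $\sqrt{j\delta/2}$.

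\begin{lemma}\label{lem:hide}
Let $2\le m\le2^b$. For any $g$ relays and any random stream $Y$ that is independent of the schedule,
\[
I(Y;S,Z)\le\frac{2mb}{L}+4mb\sqrt{\frac{Lb}{g}}+2.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of all slots $r_i,r'_i$, and put $\sigma=L/g$.

\emph{A symmetric description.} Consider one relay. Let $J$ be the set of blocks in which it speaks, and let $a_i$ be its slot in block $i\in J$. Each block lies in $J$ independently with probability $\sigma$, so $\E|J|=m/g$. For every block we define two candidate slots $e_i^0,e_i^1$ and a bit $\xi_i$:
\begin{itemize}
\item For $i\notin J$, the candidates are $r_i$ and $r'_i$, and $\xi_i$ is the coin of step 4.
\item For $i\in J$, toss a new fair coin $\xi_i$, and put $e_i^{\xi_i}=a_i$ and $e_i^{1-\xi_i}=r_i$.
\end{itemize}
In both cases the relay listens in slot $e_i^{\xi_i}$. The candidates are independent uniform slots of their blocks, and $e$, $\xi$ and $J$ are mutually independent.

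Let $\tilde Z$ list, for each $i\in J$, the two packets that the relay would send in the slots $e_i^0$ and $e_i^1$ if it had not yet listened in block $i$. One of them is the packet it actually speaks. The entries of $\tilde Z$ for block $i$ depend on $\xi$ only through $\xi_{<i}$.

Add the new coins of all relays to $S$, and replace $Z$ by the lists $\tilde Z_v$ of all relays $v$. This can only increase the mutual information. Given $Y$ and $S$, the lists are independent. Hence, for any distributions $Q_v$ that depend only on $S$ and $Y|_U$,
\begin{equation}\label{eq:split}
I(Y;S,Z)\le\frac{2mb}{L}+\sum_v\E\log\frac{\Pr[\tilde Z_v\mid Y,S]}{Q_v(\tilde Z_v)},
\end{equation}
where the first term bounds the entropy of $Y|_U$ given $S$. We now fix a relay and a value $y$ of the stream, and bound the term of that relay.

\emph{The list says little about $\xi_J$.} For a fixed value of $J$, let $\gamma_i(J)=I(\xi_i;\tilde Z\mid\xi_{<i},e)$. This quantity depends only on the part of $J$ after block $i$, so it is independent of the event $i\in J$. As the bits $\xi_i$ are independent, conditioning on more of them can only increase the information about $\xi_i$. The chain rule therefore gives
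\begin{equation}\label{eq:little}
I(\xi_J;\tilde Z\mid e,J)\le\E\sum_{i\in J}\gamma_i(J)=\sigma\,\E\sum_i\gamma_i(J)=\sigma\,I(\xi;\tilde Z\mid e,J)\le\frac{2\sigma bm}{g}.
\end{equation}

\emph{The distribution $Q$.} For $\eta\in\{0,1\}^J$, let $P_\eta$ be the distribution of $\tilde Z$ given $e$, $J$ and $\xi_J=\eta$. The numerator in \eqref{eq:split} is $P_{\xi_J}(\tilde Z)$.

Let $\bar\xi_J$ be the bitwise complement of $\xi_J$, and suppose that $\eta$ differs from $\bar\xi_J$ exactly on a set $B\subseteq J$. Under $\eta$, the relay listens in the slots $a_i$ for $i\in B$, and otherwise only in $U$. So $P_\eta$ can be computed from $S$, $y|_U$ and the packets $y_{a_i}$ with $i\in B$.

Define $Q$ as follows. Put each $i\in J$ into $B$ with probability $1/m$, guess these $|B|$ packets uniformly at random, and sample from the resulting distribution. For every $\eta$, its associated set $B$, and every list $z$,
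\begin{equation}\label{eq:Q}
Q(z)\ge m^{-|B|}(1-1/m)^{|J|}\,2^{-b|B|}P_\eta(z)\ge2^{-2b|B|-2|J|/m}P_\eta(z).
\end{equation}

\emph{A coupling.} Given $(e,J,\tilde Z)$, let $\nu$ be the conditional distribution of $\xi_J$, and let $\delta$ be its relative entropy with respect to the uniform distribution. The conditional distribution of $\bar\xi_J$ has the same relative entropy. Applying Marton's inequality twice, we couple $\bar\xi_J$ with a vector $\eta$ of distribution $\nu$, at expected Hamming distance at most $\sqrt{2|J|\delta}$. The expectation of $\delta$ is the left side of \eqref{eq:little}. By Cauchy--Schwarz, the set $B$ on which $\eta$ and $\bar\xi_J$ differ satisfies
\[
\E|B|\le\frac{2m}{g}\sqrt{\sigma b}.
\]
The tuples $(e,J,\tilde Z,\eta)$ and $(e,J,\tilde Z,\xi_J)$ have the same distribution, so $\E\log P_\eta(\tilde Z)=\E\log P_{\xi_J}(\tilde Z)$. With \eqref{eq:Q} we obtain
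\[
\E\log\frac{P_{\xi_J}(\tilde Z)}{Q(\tilde Z)}\le2b\,\E|B|+\frac{2\,\E|J|}{m}\le\frac{4mb\sqrt{\sigma b}+2}{g}.
\]
Averaging over $y$ and summing over the $g$ relays in \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{Exact Counting}

We turn a counting algorithm into a protocol for set disjointness. The protocol is long, but it reveals little information, which contradicts the following theorem.

\begin{theorem}[Bar-Yossef et al.~\cite{BJKS}]\label{thm:bjks}
There are a constant $\varepsilon>0$ and, for every $\kappa$, jointly distributed random variables $X_1,X_2\subseteq[\kappa]$ and $\Delta$ with the following property. Suppose that a private-coin two-party protocol decides whether two subsets of $[\kappa]$ are disjoint, with error at most $1/5$ on every input. Then its transcript $\Pi$ on the input $(X_1,X_2)$ satisfies $I(X_1,X_2;\Pi\mid\Delta)\ge\varepsilon\kappa$.
\end{theorem}

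\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $K$ be a large integer constant, and let $c>0$ be small in terms of $K$. Put
\[
\lambda=\lfloor c\,n^{1/4}/b\rfloor,\qquad L=K\lambda b,
\]
and assume $\lambda\ge1$ as before. Let $D$ be the largest multiple of $L$ that is at most $n/5$. We use the network of Section~\ref{sec:network} with two sides, and run \texttt{hide} with $m=D$ independently on each side in each epoch. The pools have size $g=\lfloor D/\lambda\rfloor\ge D/(2\lambda)\ge L$. Suppose for a contradiction that $R\le\lambda D$.

\emph{The instance.} Let $\kappa=\lfloor n/2\rfloor$, and let player $i\in\{1,2\}$ hold $x_i\subseteq[\kappa]$. For each $j\in[\kappa]$, the set $\Phi_i(x_i)$ contains a floating node named $(j,0)$ if $j\in x_i$, and one named $(j,i)$ otherwise. We add $2n-5D-2\kappa\ge0$ further fixed floating nodes to $\Phi_1$. The network then has $2n-|x_1\cap x_2|$ nodes. This number lies in $[n,2n]$ and determines whether the sets are disjoint.

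\emph{The protocol.} Player 1 first sends the random bits of the algorithm for all possible nodes. Then, in each epoch, each player $i$ in turn runs \texttt{hide} on side $i$ with fresh private coins, and sends the resulting pair $(S,Z)$. By (F1) and (F2), a player can simulate her side from her own input, her own coins and the transcript. Both players can simulate the downstream line, so they learn the output of $w_D$. The graph sequence is strongly connected and independent of the random bits of the algorithm. The protocol thus errs with probability at most $1/5$ on every input.

\emph{The information revealed.} The first message is independent of the inputs and of $\Delta$. Consider a later message $(S,Z)$, and condition on $\Delta$ and on the preceding transcript. By (F3), the relays are then fixed functions. By (F2), the stream is independent of the fresh coins. The message depends on the inputs only through this stream, so Lemma~\ref{lem:hide} bounds the information it reveals. Summing over the $2\lambda$ messages gives
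\begin{align*}
I(X_1,X_2;\Pi\mid\Delta)&\le2\lambda\Big(\frac{2Db}{L}+4Db\sqrt{\frac{Lb}{g}}+2\Big)\\
&\le\frac{4D}{K}+8\lambda^2b^2\sqrt{2KD}+4\lambda\\
&\le\Big(\frac1K+8c^2\sqrt K+o(1)\Big)n.
\end{align*}
For large $K$ and small $c$ this is less than $\varepsilon\kappa$, contradicting Theorem~\ref{thm:bjks}. Hence $R>\lambda D=\Omega(n^{5/4}/b)$.
\end{proof}

\section{Conclusion}

We have shown that counting and token dissemination with short messages take polynomially more than linear time in directed dynamic networks, with no assumption on how messages are formed. For deterministic end-to-end communication with short messages, our bound determines the complexity up to logarithmic factors.

Three questions remain. First, our proofs need one-way links, so they do not settle the question of Haeupler and Karger for undirected networks. In our construction, a relay that is not speaking is heard by a well-informed node that cannot answer it. Over a two-way link that node would answer, and the relay would learn the whole stream.

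Second, in strongly connected networks the exponent for deterministic algorithms lies between $3/2$ and $2$. The loss relative to Theorem~\ref{thm:e2e} comes from replacing the pool in every epoch, and we do not know whether an algorithm can exploit feedback well enough to match it.

Third, we do not know whether randomized algorithms can beat the deterministic bounds for exact counting and dissemination by a polynomial factor, as they do for approximate counting.

\end{document}
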